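\documentclass[3p]{elsarticle}

\usepackage{amsmath}
\usepackage{amssymb}

\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}
\newcommand{\curl}{\nabla\times}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\xx}{\mathbf{x}}
\newcommand{\XX}{\mathbf{X}}
\newcommand{\BB}{\mathbf{B}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\vA}{\mathbf{A}}
\newcommand{\va}{\mathbf{a}}
\newcommand{\pp}{\mathbf{p}}
\newcommand{\QQ}{\mathbf{Q}}
\newcommand{\WW}{\mathbf{W}}
\newcommand{\sg}{\boldsymbol{\sigma}}
\newcommand{\gm}{\boldsymbol{\gamma}}
\newcommand{\MM}{\mathsf{M}}
\newcommand{\Bs}{B^*_\parallel}
\newcommand{\hz}{\hat{\mathbf{z}}}
\newcommand{\bp}{{\bar{\phi}}}
\newcommand{\tp}{{\tilde{\phi}}}

\begin{document}
\begin{frontmatter}

\title{Exact Dirac bracket for the modified Hasegawa-Mima equation in toroidal geometry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
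We show that the Dirac reduction leading from the ion fluid to the modified Hasegawa-Mima equation can be carried out exactly, in a three-dimensional magnetic field with nested flux surfaces and arbitrary shaping, shear and current. We prove that mass and helicity generate all the smooth Casimirs of the resulting two-field bracket, and we determine the magnetic fields for which it closes on a single field.
\end{abstract}
\end{frontmatter}

%\section{Introduction}

Drift wave turbulence in tokamaks and stellarators is regulated to a large extent by zonal flows, which are associated with a potential that is constant on magnetic surfaces. The simplest description of their interplay with the waves is the Hasegawa-Mima (HM) equation \cite{HM}, modified so that the electrons do not respond to the surface average of the potential \cite{dorland}. Many richer fluid models are available. In slab geometry, a number of them are known to be noncanonical Hamiltonian systems (see \cite{morrison98} for the formalism and, e.g., \cite{tassi14,KWM}). In general geometry, drift-fluid and gyrofluid equations have been obtained from approximate Lagrangians (e.g., \cite{PCR,SS,brizard}).

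The Hamiltonian structure of the modified Hasegawa-Mima (mHM) equation was derived from that of the ion fluid by Chandre, Morrison and Tassi \cite{CMT}, by means of Dirac's theory of constraints \cite{dirac}. Their magnetic field is straight and uniform, and their bracket is the leading term of an expansion of the Dirac bracket about equilibrium \cite{CTM}. For curved fields, the most general result known to us is due to Sato and Yamada. They proved that their generalized HM equation \cite{SY1}, which has the unmodified electron response, is Hamiltonian when the field $\BB$ and the equilibrium density $n_0$ satisfy $\curl(n_0\BB/B^2)=0$ \cite{SY2}. This condition ties the density to the field and excludes any parallel current.

The aim of this Letter is to remove both the expansion of the bracket and the restrictions on the field. We construct explicit constraints on the three-dimensional ion fluid, with a fully nonlinear modified response, whose Dirac bracket is exactly the local two-field bracket~(\ref{eq:PB}). We then give a necessary and sufficient condition for closing this bracket on one field, which is met whenever the toroidal field has a fixed sign. Finally we find all the smooth Casimirs of the two-field bracket. The construction uses the guiding-center form of Littlejohn \cite{littlejohn}, and an idea from the theory of balanced geophysical flows: a correction to the velocity constraint can be traded for a displacement of the fluid elements that simplifies the symplectic form \cite{salmon85,salmon88,MR,VB,oliver}. What is new here is a displacement and a correction for which this trade is exact in toroidal geometry, although the zonal potential is not determined by the density.

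We work in a domain $\Omega$ with three periodic, right-handed coordinates $x^i=(\psi,\theta,\zeta)$ and an arbitrary smooth metric. Vector operations and the volume element $d^3x=\mathcal{J}\,d\psi\,d\theta\,d\zeta$ refer to this metric. The field $\BB=B\bb$ is smooth, divergence-free, nowhere zero, and tangent to the tori $\psi={\rm const}$. Periodicity in $\psi$ serves to eliminate boundary terms: a toroidal shell of nested surfaces fits in such a domain once its metric and field have been continued across a buffer zone. A function $f$ is split into its zonal part $\bar f=Pf$ and the remainder $\tilde f=f-\bar f$, where
$$
Pf=\frac{\oint f\mathcal{J}\,d\theta\,d\zeta}{\oint \mathcal{J}\,d\theta\,d\zeta}\,.
$$
The projector $P$ is symmetric and commutes with multiplication by functions of $\psi$.

The parent model is the cold ion fluid. With the ion mass, the ion charge and the electron temperature set to one, it reads
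\begin{align}
&\dot{\vv}+(\vv\cdot\nabla)\vv=-\nabla\phi+\vv\times\BB,\qquad \dot n=-\nabla\cdot(n\vv),\label{eq:ion}\\
&n=n_0\,e^{\phi}/Pe^{\phi},\label{eq:resp}
\end{align}
where $n_0(\psi)>0$ and $\phi$ is defined up to a constant. Equation~(\ref{eq:resp}) is the Boltzmann law for electrons that cannot leave their flux surface. To first order it gives the modified response $n=n_0(1+\tp)$. The Hamiltonian and the Poisson bracket \cite{MG} are
\begin{align}
H&=\int\!d^3x\,\Big[n\frac{v^2}{2}+n\log\frac{n}{n_0}-n+n_0\Big],\label{eq:H}\\
\{F,G\}&=\int\!d^3x\,\Big[G_\vv\cdot\nabla F_n-F_\vv\cdot\nabla G_n+\frac{\BB+\curl\vv}{n}\cdot F_\vv\times G_\vv\Big],\label{eq:PBion}
\end{align}
with subscripts standing for functional derivatives, and the motion is subject to $Pn=n_0$. Indeed, if this condition is enforced by a multiplier $\mu(\psi,t)$, the ions feel the potential $\phi=\log(n/n_0)+\mu$, and eliminating $\mu$ gives Eq.~(\ref{eq:resp}). The zonal potential is thus a Lagrange multiplier. Preservation of $Pn=n_0$ in time requires in addition
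\beq
P\,\nabla\cdot(n\vv)=0.\label{eq:sec}
\eeq

Let the fluid elements carry labels $\va$ with $d^3a=n\,d^3x$, and let $\vA$ be a vector potential of $\BB$ on the covering space of $\Omega$. The bracket~(\ref{eq:PBion}) is the Eulerian form of the bracket of the symplectic form $-\delta\Theta$, where
\beq
\Theta=\int\!d^3a\,\big(\vA(\xx)+\vv\big)\cdot\delta\xx .\label{eq:Theta}
\eeq
We use Dirac's theory in its geometric form (see Sec.~8.5 of \cite{MaRa}, and \cite{PB}). Constraints are second class when the restriction of the symplectic form to the constraint manifold is nondegenerate, and the Dirac bracket is the bracket of the restricted form. Our constraints involve only $n$ and $\vv$, so that the result is again Eulerian.

%\section{Constraints and Dirac bracket}

Let $\sg$ be a smooth vector field with $\sg\cdot\BB>0$. The natural choice is $\sg=\bb$, but another one will be useful later (a similar replacement is made for single particles in \cite{BE}). We define
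$$
\MM=\frac{\Pi\Pi^T+\bb\bb}{B^2},\qquad \Pi=\mathsf{I}-\frac{\BB\sg}{\sg\cdot\BB},\qquad \mathbf{e}=\MM\nabla\psi .
$$
The tensor $\MM$ is symmetric and positive definite, and it equals $\mathsf{I}/B^2$ for $\sg=\bb$. Since $\BB\cdot\nabla\psi=0$, we have $\mathbf{e}=\Pi\nabla\psi/B^2$, and hence $\sg\cdot\mathbf{e}=0$.

Given a point $\xx$, a covector $\pp$ and a number $\tau$, consider the continuous path $\gm_s(\xx,\pp,\tau)$ made of two legs,
\beq
\gamma_s^i=x^i+s\,\MM^{ij}(\xx)p_j\quad(0\le s\le1),\qquad
\partial_s\gm_s=\tau\,\mathbf{e}(\gm_s)\quad(1\le s\le2),\label{eq:path}
\eeq
and let $\XX=\gm_2$ be its end point. For a parameter $U$, we introduce a one-form on the space of $(\xx,\pp,\tau)$,
\beq
\Lambda=U\sg(\XX)\cdot d\XX+\int_0^2\!ds\,\big(\BB(\gm_s)\times\partial_s\gm_s\big)\cdot d\gm_s
= w_i\,dx^i+Q^j\,dp_j .\label{eq:Lambda}
\eeq
The second equality defines $w_i$ and $Q^j$, and expresses the essential fact that $\Lambda$ has no component along $d\tau$. To see this, note that $\partial_\tau\gm_s=0$ on the first leg. On the second leg $\partial_\tau\gm_s=(s-1)\mathbf{e}(\gm_s)$ is parallel to $\partial_s\gm_s$, so the triple product vanishes, and it is orthogonal to $\sg$, so the first term vanishes too.

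The constraint manifold is parametrized by the potential $\phi$ and by a second scalar field $u$. In the expressions above we substitute
$$
p_j=\partial_j\tp(\xx),\qquad \tau=\bp'(\psi),\qquad U=u(\XX).
$$
The end point then defines a map $\XX=S(\xx)$, which is a diffeomorphism for small $\phi$ and takes each fluid element to its guiding center. We constrain the density by Eq.~(\ref{eq:resp}) and the velocity by
\beq
v_i=w_i+Q^j\partial_i\partial_j\tp+\partial_i\chi,\qquad
\chi=\chi_0(\psi)-\frac{R}{n},\qquad R=(1-P)\,\nabla\cdot(n\QQ).\label{eq:constr}
\eeq
The function $\chi_0$ is chosen so that Eq.~(\ref{eq:sec}) holds, i.e., so that the flux of $n\vv$ is the same through all the flux surfaces. This gives $\chi_0'$ by a division, and the common value of the flux is fixed by the periodicity of $\chi_0$. Finally, the density $N$ of the guiding centers is defined by
\beq
N(S(\xx))\,J(\xx)=n(\xx),\label{eq:N}
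\eeq
where $J$ is the ratio of volume elements under $S$, and we set
$$
\BB^*=\BB+\curl(u\sg),\qquad \Bs=\sg\cdot\BB^*=\sg\cdot\BB+u\,\sg\cdot\curl\sg .
$$

Our main result is the following. \emph{For $N$ close to $n_0$ and $\Bs>0$, the constraints (\ref{eq:resp}) and (\ref{eq:constr}) are second class, the fields $(N,u)$ with $\int\!d^3x\,(N-n_0)=0$ are Eulerian coordinates on the constraint manifold, and the Dirac bracket of (\ref{eq:PBion}) is exactly}
\beq
\{F,G\}_*=\int\!\frac{d^3x}{\Bs}\,\Big[\BB^*\cdot\big(G_u\nabla F_N-F_u\nabla G_N\big)-N\,\sg\cdot\nabla F_N\times\nabla G_N\Big].\label{eq:PB}
\eeq
The proof has three steps.

First we check that $N$ can replace $\phi$. We write Eq.~(\ref{eq:N}) as $E(\phi,N):=(N\circ S)J-n_0e^\phi/Pe^\phi=0$. The map $S$ is a smooth function of $(\xx,\nabla\tp,\bp')$, and $P$ is bounded on H\"older spaces. Hence, near $(0,n_0)$, $E$ is a continuously differentiable map from $\mathcal{C}^{2,1/2}\times\mathcal{C}^2$ to the functions of $\mathcal{C}^{0,1/2}$ with zero integral. To first order $S(\xx)=\xx+\MM\nabla\phi$, so that the derivative of $E$ with respect to $\phi$ at $(0,n_0)$ is $-L$, where
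\beq
L\phi=n_0\tp-\nabla\cdot(n_0\MM\nabla\phi).\label{eq:L}
\eeq
This operator is symmetric, and is the sum of a uniformly elliptic operator and a compact one. Its kernel consists of the constants, because
$$
\int\!d^3x\,\phi L\phi=\int\!d^3x\;n_0\big(\tp^2+\nabla\phi\cdot\MM\nabla\phi\big).
$$
By the Schauder estimates and the Fredholm alternative, $L$ is an isomorphism from functions modulo constants onto functions with zero integral. The implicit function theorem then gives a unique small $\phi$ for each $N$ close to $n_0$ in $\mathcal{C}^2$. The successive derivatives of $\phi$ obey equations governed by the same invertible linearization, so $\phi$ is smooth when $N$ is. It follows that
$$
\XX(\va)=S(\xx(\va)),\qquad U(\va)=u(\XX(\va))
$$
are free Lagrangian coordinates on the constraint manifold. Indeed, $\XX(\va)$ determines $N$, then $\phi$ and $S$, and then $\xx(\va)$, while $U(\va)$ determines $u$.

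Next we restrict $\Theta$. Stokes' theorem applied to the path~(\ref{eq:path}) gives the identity
\beq
\big(\vA(\XX)+U\sg(\XX)\big)\cdot d\XX=\vA(\xx)\cdot d\xx+\Lambda+d\kappa,\qquad
\kappa=\int_0^2\!ds\,\vA(\gm_s)\cdot\partial_s\gm_s .\label{eq:stokes}
\eeq
We evaluate it for each fluid element on an arbitrary variation tangent to the constraint manifold. If $\delta\phi$ is the variation at fixed position, then $\delta p_j=\delta x^i\partial_i\partial_j\tp+\partial_j\delta\tp$, and the variation of $\tau$ does not contribute. An integration by parts and the symmetry of $P$ yield
\beq
\int\!d^3a\;\Lambda=\int\!d^3a\,\big(w_i+Q^j\partial_i\partial_j\tp\big)\delta x^i-\int\!d^3x\,R\,\delta\phi .\label{eq:intL}
\eeq
Now Eq.~(\ref{eq:resp}) implies $\delta n=n\big(\delta\phi-P(n\,\delta\phi)/n_0\big)$ and $P\delta n=0$. Since $PR=0$, we obtain
$$
-\int\!d^3x\,R\,\delta\phi=\int\!d^3x\,\chi\,\delta n=\int\!d^3a\,\nabla\chi\cdot\delta\xx ,
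$$
where the last equality is conservation of mass. This step is the reason for splitting the path in two: a variation of $\bp$ leaves $n$ unchanged, so a term in $d\tau$ could not have been absorbed in this way. By Eq.~(\ref{eq:constr}), the right-hand side of Eq.~(\ref{eq:intL}) is $\int\!d^3a\,\vv\cdot\delta\xx$. On the constraint manifold we therefore have, with no remainder,
\beq
\Theta=\int\!d^3a\,\big(\vA(\XX)+U\sg(\XX)\big)\cdot\delta\XX-\delta\!\int\!d^3a\,\kappa .\label{eq:key}
\eeq

It remains to invert the restricted form. The last term of Eq.~(\ref{eq:key}) is exact, so the flow generated by a functional $G$ obeys
\beq
\sg\cdot\dot\XX=\frac{\delta G}{\delta U},\qquad
\dot\XX\times(\BB+U\curl\sg)-\dot U\sg=\frac{\delta G}{\delta\XX}.\label{eq:EL}
\eeq
For each label this is a linear system for $(\dot\XX,\dot U)$, which is invertible when $\Bs\neq0$. The constraints are thus second class. Let $\boldsymbol{\xi}$ be the Eulerian field of the variations $\delta\XX$. Then $\delta N=-\nabla\cdot(N\boldsymbol{\xi})$ and $\delta u=\delta U-\boldsymbol{\xi}\cdot\nabla u$, so for $G=G[N,u]$ the chain rule reads
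$$
\frac{\delta G}{\delta U}=\frac{G_u}{N},\qquad \frac{\delta G}{\delta\XX}=\nabla G_N-\frac{G_u}{N}\nabla u .
$$
With $\dot\XX=\WW(\XX)$ and $\dot U=\dot u+\WW\cdot\nabla u$, Eqs.~(\ref{eq:EL}) become $\sg\cdot\WW=G_u/N$ and $\WW\times\BB^*-\dot u\,\sg=\nabla G_N$. Taking the scalar product of the latter with $\BB^*$, and its vector product with $\sg$, we find
\beq
\dot u=-\frac{\BB^*\cdot\nabla G_N}{\Bs},\qquad \dot N=-\nabla\cdot(N\WW),\qquad
\WW=\frac{\sg\times\nabla G_N+\BB^*G_u/N}{\Bs}.\label{eq:flow}
\eeq
Inserting these expressions in $\{F,G\}_*=\int\!d^3x\,(F_N\dot N+F_u\dot u)$ gives Eq.~(\ref{eq:PB}) and completes the proof.

The same proof covers the unmodified response $n=n_0(\xx)e^\phi$. One sets $P=0$ and $\chi_0=0$, omits the second leg, and drops the condition on the total mass; $L$ is then invertible on all functions. In that case $\BB$ need not have flux surfaces.

%\subsection{Hamiltonian and equations of motion}

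The bracket~(\ref{eq:PB}), together with the restriction of the energy~(\ref{eq:H}), defines the constrained dynamics without any ordering. To obtain the mHM model we expand the Hamiltonian only. This is the one asymptotic step of the derivation, and it cannot affect the Jacobi identity or the Casimirs. We measure the coordinates in sound Larmor radii and adopt the drift wave ordering: $\phi$ and $u$ are $O(\epsilon)$, and a further factor $\epsilon$ accompanies each derivative of an equilibrium quantity and each derivative along $\BB$. Suppose that either $\sg=\bb$ or $u=0$. Equation~(\ref{eq:Lambda}) gives
$$
\mathbf{w}=u\bb+\frac{\bb\times\nabla\phi}{B}+O(\epsilon^2),\qquad
\QQ=\frac{u\bb}{B^2}+\MM\Big[\BB\times\MM\nabla\Big(\frac{\tp}{2}+\bp\Big)\Big]+O(\epsilon^2).
$$
The second term of $\QQ$ is a slowly varying antisymmetric tensor applied to a gradient, so $R=O(\epsilon^2)$. Stokes' theorem on a flux surface gives $P(\nabla\psi\cdot\bb\times\nabla\phi/B)=P\big(\phi\,\nabla\psi\cdot\curl(\bb/B)\big)=O(\epsilon^2)$, so $\chi_0'=O(\epsilon^2)$ as well. Hence
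$$
\vv=u\bb+\frac{\bb\times\nabla\phi}{B}+O(\epsilon^2),\qquad N=n_0+L\phi+O(\epsilon^2).
$$
To leading order, the constraints say that the ions move across the field with the $\mathbf{E}\times\BB$ drift, as in \cite{CMT}. Discarding terms of order $\epsilon^3$ in the energy density, we obtain
\beq
H=\frac12\int\!d^3x\,\Big[Nu^2+(N-n_0)L^{-1}(N-n_0)\Big].\label{eq:H2}
\eeq
For this Hamiltonian we let $\phi$ stand for $L^{-1}(N-n_0)$, so that $H_N=\phi+u^2/2$ and $H_u=Nu$. With $\sg=\bb$, Eqs.~(\ref{eq:flow}) are then the toroidal mHM system
\begin{align}
&\dot N+\nabla\cdot(N\WW)=0,\qquad \dot u+\WW\cdot\nabla u=-\frac{(\BB+u\curl\bb)\cdot\nabla\phi}{\Bs},\label{eq:model}\\
&\WW=\frac{u\BB+u^2\curl\bb+\bb\times\nabla\phi}{\Bs},\qquad
N-n_0=n_0\tp-\nabla\cdot\Big(\frac{n_0}{B^2}\nabla\phi\Big).\nonumber
\end{align}
The parallel part of the last term is of higher order, and is retained because it makes $L$ elliptic. As expected, these equations are of the cold-ion gyrofluid type (cf.\ \cite{SS,brizard}).

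It is instructive to return to the two-dimensional slab, where $\BB=\sg=\hz$, $\psi=x$, $n_0=1-\lambda(x)$, and $u$ is absent. There the construction gives, exactly,
$$
S=\xx+\nabla\phi,\qquad \mathbf{w}=\hz\times\nabla\phi,\qquad \QQ=\hz\times\nabla(\tp/2+\bp).
$$
The curl of Eq.~(\ref{eq:constr}) is $\hz\cdot\curl\vv=\Delta\phi+\det\nabla\nabla\phi=J-1$, a Monge-Amp\`ere relation of the kind met in \cite{MR}. Thus $1/N$ is the exact potential vorticity $(1+\hz\cdot\curl\vv)/n$ of the ions, evaluated at their guiding centers. In the variable $q=1-N$, the Dirac bracket is
$$
\{F,G\}_*=\int\!d^2x\;q\,\hz\cdot\nabla F_q\times\nabla G_q ,
$$
and $q=\Delta\phi-\tp+\lambda+O(\epsilon^2)$ for $\lambda=O(\epsilon)$. We recover the bracket of \cite{CMT}, which is now seen to be an exact Dirac bracket.

%\subsection{One-field closure}

In the HM description the parallel ion motion is neglected. This amounts to evaluating the Hamiltonian at $u=0$, so that it depends on $N$ alone. The bracket~(\ref{eq:PB}) of two functionals of $N$ still depends on $u$ through $\Bs$. Consequently, \emph{the functionals of $N$ form a Poisson subalgebra if and only if $\sg\cdot\curl\sg=0$}, and their bracket is then
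\beq
\{F,G\}_1=-\int\!d^3x\,\frac{N}{\sg\cdot\BB}\,\sg\cdot\nabla F_N\times\nabla G_N .\label{eq:PB1}
\eeq
We show below that (\ref{eq:PB1}) violates the Jacobi identity for any other $\sg$. For $\sg=\bb$ the condition is $\BB\cdot\curl\BB=0$, the known condition for the $\mathbf{E}\times\BB$ motion of one particle to be Hamiltonian (see \cite{SY2}). It holds for all vacuum fields, whatever $n_0$. Under the stronger condition $\curl(n_0\BB/B^2)=0$, Eq.~(\ref{eq:PB1}) reduces to the bracket of \cite{SY2} for the variable $N-n_0$.

When there is a parallel current, another $\sg$ is needed. In straight field line coordinates we have
$$
\BB=\nabla\psi\times\big(m_1(\psi)\nabla\theta+m_2(\psi)\nabla\zeta\big),
$$
and the following criterion holds: \emph{a field $\sg$ with $\sg\cdot\BB>0$ and $\sg\cdot\curl\sg=0$ exists if and only if all the vectors $\mathbf{m}(\psi)=(m_1,m_2)$ lie in one open half-plane, i.e., $\mathbf{m}(\psi)\cdot\mathbf{d}>0$ for a constant $\mathbf{d}$.}

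If such a $\mathbf{d}$ exists, then $\sg=d_1\nabla\zeta-d_2\nabla\theta$ is curl-free and $\sg\cdot\BB=\mathbf{m}\cdot\mathbf{d}/\mathcal{J}>0$. For the converse we use asymptotic cycles \cite{schwartzman}. The flow of $\mathbf{Y}=\mathbf{e}/(\mathbf{e}\cdot\nabla\psi)$ carries the torus $\psi=0$ onto all the others. The Lie derivative of the covector $\sg$ along $\mathbf{Y}$ is $(\curl\sg)\times\mathbf{Y}$, which is parallel to $\sg$ because both factors are orthogonal to $\sg$. The flow therefore preserves the planes orthogonal to $\sg$, and maps the oriented lines of the nonvanishing field $\sg\times\nabla\psi$ onto one another. Follow one such line on $\psi=0$ for a length $\ell$, and let $(\Delta\theta,\Delta\zeta)$ be the increments of the angles. Along some sequence $\ell\to\infty$, the ratio $(\Delta\theta,\Delta\zeta)/\ell$ has a limit $\mathbf{d}$. The image of this line on any other torus has a length comparable to $\ell$, and the same increments up to a bounded error. On that torus
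$$
(m_1\nabla\theta+m_2\nabla\zeta)\cdot(\sg\times\nabla\psi)=\sg\cdot\BB>0 .
$$
Integrating along the image and dividing by $\ell$, we get $\mathbf{m}(\psi)\cdot\mathbf{d}>0$, as claimed.

The criterion fails, for example, for the force-free field $\BB=(0,\cos x,\sin x)$, for which the second field cannot be eliminated in this way. In a tokamak or stellarator with $\BB\cdot\nabla\zeta>0$ we can take $\sg=\nabla\zeta$, whatever the shear and the current. The bracket~(\ref{eq:PB1}) and the Hamiltonian~(\ref{eq:H2}) at $u=0$ then give the single equation
\beq
\dot\varrho+\frac{\nabla\zeta\times\nabla\phi}{\BB\cdot\nabla\zeta}\cdot\nabla\varrho=0,\qquad
\varrho=\frac{n_0+L\phi}{\BB\cdot\nabla\zeta}.\label{eq:one}
\eeq
Up to terms of order $\epsilon^2$, its advecting velocity differs from the $\mathbf{E}\times\BB$ drift only by a parallel flow. Like the HM equation, it is meant for situations where parallel compression is negligible.

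%\subsection{Casimir invariants}

Equation~(\ref{eq:one}) has the Casimirs $\int\!d^3x\,(\BB\cdot\nabla\zeta)\,\alpha(\varrho,\zeta)$ for any function $\alpha$, which generalize those of \cite{CMT}. The situation is very different for the bracket~(\ref{eq:PB}), which we now consider on all smooth states with $N>0$ and $\Bs>0$. By Eqs.~(\ref{eq:flow}), $C$ is a Casimir if and only if
\beq
\BB^*\cdot\nabla C_N=0,\qquad \nabla\cdot\frac{N\sg\times\nabla C_N+C_u\BB^*}{\Bs}=0 .\label{eq:cas}
\eeq
Two solutions are the mass and the helicity,
\beq
C_1=\int\!d^3x\,N,\qquad C_2=\int\!d^3x\,k,\qquad k=u\,\sg\cdot\BB+\frac{u^2}{2}\,\sg\cdot\curl\sg ,
\eeq
since $\partial k/\partial u=\Bs$ and $\nabla\cdot\BB^*=0$. We call a functional smooth if, along every smooth one-parameter family of states, its functional derivatives are smooth jointly in the position and the parameter. Then, \emph{for any $\BB$ and $\sg$, every smooth Casimir of (\ref{eq:PB}) is a function of $C_1$ and $C_2$.} The analogous statement for incompressible flows is proved in \cite{EPT}, and we likewise reduce the problem to the absence of first integrals. Here $\BB^*$ can be varied only through the scalar $u$, and we argue directly, in the spirit of Poincar\'e's theorem on uniform integrals.

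Let $f[u]$ be a function on $\Omega$ that depends smoothly on $u$ and satisfies $\BB^*\cdot\nabla f=0$ for every $u$ with $\Bs>0$. We claim that $f[u]$ is constant in space for each $u$. If this fails for some $u_0$, Sard's theorem provides a connected component of a level set $f[u_0]=c_0$ on which $\nabla f\ne0$. This closed orientable surface carries the nonvanishing field $\BB^*$, so it is a torus. We call such a torus regular. Choose a function $\eta$ and set $u_t=u_0+t\eta$. By the implicit function theorem, the torus belongs to a smooth family of regular tori $\iota_{c,t}:\mathbb{T}^2\to\Omega$ on which $f[u_t]=c$, for $(c,t)$ in a small rectangle around $(c_0,0)$.

The flux of $\BB$ through these tori equals that of $\BB^*$, which is zero, so $\vA$ can be chosen single-valued near them. The one-form $(\vA+u_t\sg)\cdot d\iota$ on $\mathbb{T}^2$ is closed, because $\BB^*$ is tangent to the torus. Let $\mathbf{I}(c,t)\in\mathbb{R}^2$ be its two periods. Differentiating with respect to $c$ and $t$, and using Cartan's formula, we see that the one-forms
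$$
\beta=(\BB^*\times\partial_c\iota)\cdot d\iota,\qquad \nu=\eta\,\sg\cdot d\iota+r\beta
$$
are closed, with periods $\partial_c\mathbf{I}$ and $\partial_t\mathbf{I}$. Here $r$ is the function for which $\partial_t\iota-r\,\partial_c\iota$ is tangent to the torus. The form $\beta$ vanishes nowhere, its kernel is the direction of $\BB^*$, and at $t=0$ it does not depend on $\eta$.

Suppose that the periods of $\beta$ on the initial torus are commensurate. Then all the lines of $\BB^*$ on it are closed, and neighboring ones are homologous. The circulation of $\nu$ along a line reduces to $\oint\eta\,\sg\cdot d\xx$, and it must be the same for two neighboring lines, whatever $\eta$. Since $\sg\cdot\BB^*>0$, this is false for an $\eta\geq0$ that vanishes on one line and not on the other. The periods of $\beta$ are therefore incommensurate, and this conclusion applies to every regular torus of every state. By continuity, $\partial_c\mathbf{I}$ has a fixed direction throughout the rectangle: $\partial_c\mathbf{I}=\rho(c,t)\,\mathbf{I}_0$, with $\rho\neq0$ and $\mathbf{I}_0$ constant. Hence $\det(\mathbf{I},\mathbf{I}_0)$ is independent of $c$, and so is $\det(\partial_t\mathbf{I},\mathbf{I}_0)$. On the other hand, the bilinear relation for closed one-forms on a torus gives
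$$
\rho\,\det(\partial_t\mathbf{I},\mathbf{I}_0)=\int_{\mathbb{T}^2}\nu\wedge\beta=\int_{\mathbb{T}^2}\eta\,(\sg\cdot d\iota)\wedge\beta ,
$$
and $(\sg\cdot d\iota)\wedge\beta$ vanishes nowhere. For $\eta=(f[u_0]-c_0)^2$ and $t=0$, the right-hand side is zero at $c=c_0$ and nonzero for $c\neq c_0$. This contradiction proves the claim.

We apply the claim, at fixed $N$, to $f=C_N$, and find that $C_N$ is constant in space. The second of Eqs.~(\ref{eq:cas}) then reads $\BB^*\cdot\nabla(C_u/\Bs)=0$, so $C_u/\Bs$ is constant in space as well. At every state, $\delta C$ is thus a linear combination of $\delta C_1$ and $\delta C_2$. Finally we use $(N,k)$ as variables, with $u=2k/(\sg\cdot\BB+\Bs)$ and
$$
(\Bs)^2=(\sg\cdot\BB)^2+2k\,\sg\cdot\curl\sg .
$$
In these variables the set of states is convex, and $C_1$ and $C_2$ are linear. Two states with the same values of $C_1$ and $C_2$ are joined by a segment along which $\delta C=0$, which proves the result. In particular, no Casimir of enstrophy type survives the inclusion of three-dimensional parallel dynamics, even in a uniform field.

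%\section*{Proof of Jacobi identity}

The reduction guarantees the Jacobi identity for (\ref{eq:PB}) near equilibrium, where $N$ is a coordinate. It holds in fact for all states with $N>0$ and $\Bs>0$, as we now verify. For functions of $(\xx,U)$, let
$$
[f,g]=\frac{\BB_U\cdot(\partial_Ug\,\nabla f-\partial_Uf\,\nabla g)-\sg\cdot\nabla f\times\nabla g}{\sg\cdot\BB_U},\qquad \BB_U=\BB+U\curl\sg .
$$
This is Littlejohn's bracket \cite{littlejohn}. It inverts the closed two-form associated with $(\vA+U\sg)\cdot d\xx$, and so satisfies the Jacobi identity where $\sg\cdot\BB_U>0$. To each $f$ we associate the functional $\langle f\rangle=\int\!d^3x\,Nf(\xx,u(\xx))$, for which $\langle f\rangle_N=f$ and $\langle f\rangle_u=N\partial_Uf$, both evaluated at $U=u(\xx)$. We insert these derivatives in Eq.~(\ref{eq:PB}) and use $\BB^*=\BB_u+\nabla u\times\sg$. With $\mathbf{Z}=\partial_Ug\,\nabla f-\partial_Uf\,\nabla g$, the terms containing $\nabla u$ are proportional to $(\nabla u\times\sg)\cdot\mathbf{Z}-\sg\cdot\mathbf{Z}\times\nabla u=0$. Hence
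\beq
\{\langle f\rangle,\langle g\rangle\}_*=\big\langle[f,g]\big\rangle ,
\eeq
and the Jacobi identity holds for these functionals. Second functional derivatives cancel in the cyclic sum \cite{morr82}, so its value at a given state depends only on the first derivatives at that state. Those of any $F$ are reproduced by $\langle f\rangle$ with $f=F_N+(U-u)F_u/N$, the coefficients being frozen at the given state. The identity therefore holds for all functionals.

For the bracket~(\ref{eq:PB1}), and three functions $f$, $g$, $h$ of $\xx$ alone, direct evaluation gives
$$
\{\{\langle f\rangle,\langle g\rangle\}_1,\langle h\rangle\}_1+{\rm cyclic}
=\int\!d^3x\,N\,\frac{\sg\cdot\curl\sg}{(\sg\cdot\BB)^2}\,\nabla f\cdot\nabla g\times\nabla h .
$$
This vanishes for all $N$, $f$, $g$ and $h$ only if $\sg\cdot\curl\sg=0$, as announced.

With the bracket known exactly, corrections to the toroidal mHM system on this constraint manifold can be obtained by expanding the energy~(\ref{eq:H}) further, with no change in the Poisson structure. We have not treated walls or the magnetic axis. Nor have we estimated the distance between solutions of the reduced and parent models, whose convergence was recently proved for the ordinary HM equation \cite{BFT}. These questions, and the inclusion of a dynamical ion temperature, are natural next steps.

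\end{document}
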